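\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\VV{\mathcal{V}}\def\KK{\mathcal{K}}\def\UU{\mathcal{U}}\def\CC{\mathcal{C}}
\def\ep{\epsilon}\def\ga{\gamma}\def\ka{\kappa}\def\la{\lambda}\def\de{\delta}
\def\al{\alpha}\def\be{\beta}\def\om{\omega}\def\ii{\mathrm{i}}

\begin{document}

\title[Quasi-potential of polynomial systems]{Quasi-potential of polynomial systems: large deviations and uncomputability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the quasi-potential of a randomly perturbed dynamical system can be obtained from its equations, and show that in general it cannot. We construct a dissipative polynomial vector field with rational coefficients that has two linearly stable equilibria attracting every point off a hyperplane. Under additive noise its stationary densities satisfy the large deviation principle, with the Freidlin--Wentzell quasi-potential as rate function. No algorithm computes this function, and the convergence to it is slower than every computable rate.

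In contrast, the quasi-potential of a dissipative polynomial system is computable if the dimension is at most three or the global attractor is an equivalence class. We also establish the large deviation principle for a class of bistable systems with arbitrary dynamics on the separatrix. The main construction is a polynomial flow that computes on infinitely many scales at once, in such a way that falsifying its answer costs a definite amount of action.
\end{abstract}

\maketitle

\section{\bf Introduction}

Consider the randomly perturbed dynamical system
\begin{equation}\label{sde}
dx=b(x)\,dt+\ep\,dW_t,\quad x\in\R^d,
\end{equation}
with stationary distribution $\mu_\ep$ and stationary density $u_\ep$. Away from equilibrium there is no formula for $u_\ep$, and the role of the free energy is taken by the quasi-potential
\begin{equation}\label{ldp}
V=\lim_{\ep\to0}V_\ep,\quad\text{where}\quad V_\ep:=-\frac{\ep^2}{2}\ln u_\ep.
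\end{equation}
The large deviation principle (LDP) \eqref{ldp} was proved in \cite{Sheu86,Day87,BB09} for a globally attracting equilibrium. Mou, Qi, Shen and Yi \cite{MQSY} extended it to attractors that are equivalence classes in the sense of Freidlin and Wentzell \cite{FW12}. In these results $V$ is a minimal action. This representation underlies the landscape description of nonequilibrium systems \cite{Wang15} and the numerical methods for $V$ \cite{HV08,Cam12}.

Every trial path gives an upper bound for a minimal action. To determine $V$ one also needs matching lower bounds, and it is natural to expect that they can be found. Smooth flows can simulate Turing machines \cite{Moore91,CMPP21,GZ21}, but in a bounded phase space such a simulation stores its data at ever smaller scales, where the data can be changed at almost no cost in action. Accordingly, perturbations are known to make reachability decidable \cite{AB01} and invariant measures computable \cite{BGR12}.

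The purpose of this paper is to show that this expectation fails for the quasi-potential, even for polynomial systems in which almost every orbit converges to one of two stable equilibria. We also give conditions under which it is correct. To my knowledge, no example of an uncomputable quasi-potential of a polynomial system was known.

\subsection{Setup and main results}

For a vector field $b$ and an absolutely continuous path $\phi$, set
$$
I_b(\phi):=\frac14\int|\dot\phi-b(\phi)|^2dt,\qquad \VV_b(x,y):=\inf I_b(\phi),
$$
the infimum being over paths of finite duration from $x$ to $y$. The function $\VV_b$ is locally Lipschitz and satisfies the triangle inequality \cite{FW12}. A set is an \emph{equivalence class} if $\VV_b(x,y)=0$ for all its points $x,y$. The Hamiltonian is $H(x,p):=|p|^2+b(x)\cdot p$.

\medskip
\begin{itemize}
\item[\bf(H1)] $b$ is a polynomial vector field with rational coefficients, and $x\cdot b(x)\le C_0-|x|^2$ for some $C_0>0$.
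\end{itemize}
\medskip

Under {\bf(H1)} the flow has a global attractor, and \eqref{sde} has a unique stationary distribution, whose density is smooth and positive \cite{BKRS15}.

\begin{defn}
A locally Lipschitz function $f$ is \emph{computable} on a set if some algorithm, given a rational point $x$ of the set and an integer $j$, returns a rational number within $2^{-j}$ of $f(x)$. Computable real numbers are defined in the same way.
\end{defn}

Our main result is the following.

\begin{thmx}[Uncomputable quasi-potential]\label{thmA}
There exist $d$ and a vector field $b$ on $\R^d$ satisfying {\bf(H1)} such that the following hold.
\begin{itemize}
\item[(1)] The points $x_\pm=(0,\dots,0,\pm1)$ are linearly stable equilibria, and $x_\pm$ attracts the half-space $\{\pm x_d>0\}$.
\item[(2)] For any $\al\in(0,1)$,
$$
\lim_{\ep\to0}V_\ep=V:=\min\{\VV_b(x_+,\cdot),\VV_b(x_-,\cdot)\}\quad\text{in}\quad C^\al_{loc}(\R^d).
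$$
\item[(3)] There is a cube $\Pi=[-R,R]^d$, with $R$ an integer, on which $V$ is not computable.
\end{itemize}
\end{thmx}

\begin{corx}\label{corA}
For the system in Theorem \ref{thmA}, the following hold.
\begin{itemize}
\item[(1)] No computable sequence of rationals $\ep_j>0$ satisfies $\sup_\Pi|V_{\ep_j}-V|\le2^{-j}$ for all $j$.
\item[(2)] The number $\int_\Pi V$ is not computable.
\end{itemize}
\end{corx}

The next result shows that this cannot happen in low dimensions, or under the equivalence class condition of \cite{MQSY}.

\begin{thmx}[Computability]\label{thmB}
Assume {\bf(H1)}. If $d\le3$, or if the global attractor $\mathcal A$ is an equivalence class, then $\VV_b$ is computable. In the second case, so is the quasi-potential $\min_{y\in\mathcal A}\VV_b(y,\cdot)$.
\end{thmx}

The global attractor in Theorem \ref{thmA} is not an equivalence class, and we have no description of all of its classes. Part (2) therefore needs a new LDP, which makes no assumption on the recurrence inside the separatrix.

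\medskip
\begin{itemize}
\item[\bf(H2)] $x=(\xi,v)\in\R^n\times\R$ and
$$
b(\xi,v)=\big(X(\xi)-\ka v^4\xi,\ \ga v(1-v^2)\big),
$$
where $X$ satisfies {\bf(H1)}, $X(0)=0$, and $\ka,\ga$ are positive integers with $\xi\cdot X(\xi)\le(\frac{\ka}{16}-1)|\xi|^2$.
\end{itemize}
\medskip

For any such $X$, the last condition holds when $\ka$ is large. It makes the $\xi$-equation contract toward $0$ when $|v|\ge\frac12$. Hence {\bf(H2)} implies {\bf(H1)} and Theorem \ref{thmA} (1). The dynamics on the separatrix $\{v=0\}$ is that of $X$.

\begin{thmx}[Large deviation principle]\label{thmC}
Assume {\bf(H2)}. There is $\ga_0=\ga_0(X,\ka)$ such that the conclusion of Theorem \ref{thmA} {\rm(2)} holds for all $\ga\ge\ga_0$.
\end{thmx}

\begin{rem}
The dimension and degree in Theorem \ref{thmA} are large, and we do not claim that (3) survives perturbations of the coefficients. The barrier between $x_+$ and $x_-$ is explicit and equals $\ga/4$. The halting problem is encoded in the values of $V$ along the separatrix.
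\end{rem}

\subsection{Comments on approaches}

\paragraph{\bf Comments on the proof of Theorem \ref{thmA}}
Fix a recursively enumerable set $\KK\subset\{2,3,\dots\}$ that is not recursive. We build a field $X$ and a computable sequence of compact sets, the $k$-th of which can be reached from the origin at zero cost if and only if $k\in\KK$.

The difficulty is that a false proof of ``$k\in\KK$'' can be forged at arbitrarily small cost, by making it long. We therefore let a proof of depth $n$ add only $B^{-n}$ to a counter, which has to go from $0$ to $1$. A fault at depth $n$ costs at least $50^{-n}$, and $B$ is large enough that forging does not pay.

This requires every depth to be checked regularly, including while a deeper check is in progress. The Tower of Hanoi provides such a schedule: its $n$-th disc is moved every $2^n$ steps and is never covered by $n$ or more discs. We give local rules under which this schedule restores itself after any fault. Finally, a polynomial field cannot be piecewise affine, yet removing a disc must undo placing it exactly. We obtain this from the monodromy of a linear differential equation.

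Several ingredients are borrowed. The coding of stacks by affine maps is due to Moore \cite{Moore91}, and the clocked sample-and-hold controller follows Branicky \cite{Bra95}. Protection by a hierarchy of scales is the idea of G\'acs \cite{Gacs86}, and keeping the $n$-th digit of a counter within distance $O(n)$ of the head appears in \cite{SV88}. Our certificates adapt Robinson's simulation of machines by tilings of the hyperbolic plane \cite{Rob78}. The idea of a quantity that varies much more slowly than the coordinates that store it goes back to Whitney \cite{Whi35}, and was used for Lagrangians of finite smoothness by Mather \cite{Mat04}.

\medskip
\paragraph{\bf Comments on the proofs of Theorems \ref{thmB} and \ref{thmC}}
For Theorem \ref{thmB}, lower bounds come from polynomial subsolutions. They are sharp because of the Morse--Sard type theorem of Fathi, Figalli and Rifford \cite{FFR09}. For Theorem \ref{thmC}, the limiting Hamilton--Jacobi equation does not identify $V$. We apply the maximum principle to the equation for $V_\ep$, in which the term $\nabla\cdot b$ records the instability of the separatrix.

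\subsection{Organization of the rest of the paper}
Theorem \ref{thmC} is proved in Section \ref{sec-ldp}. Section \ref{sec-machine} constructs the machine, and Section \ref{sec-poly} realizes it by a polynomial vector field. Theorem \ref{thmA}, Corollary \ref{corA} and Theorem \ref{thmB} are proved in Section \ref{sec-comp}.

\section{\bf Large deviation principle}\label{sec-ldp}

Throughout this section we assume {\bf(H2)}. Let $C_0$ be the constant of $X$ in {\bf(H1)}, let $V=\min_\pm\VV_b(x_\pm,\cdot)$, and set $U(v):=\frac\ga4(1-v^2)^2$. The $v$-component of $b$ is $-U'$, and along any path
\begin{equation}\label{reverse}
\tfrac14|\dot v+U'(v)|^2=\tfrac14|\dot v-U'(v)|^2+\tfrac{d}{dt}U(v).
\end{equation}
If $\varphi(\xi):=\frac14(|\xi|^2-2C_0)_+$, then $|\nabla\varphi|^2+\nabla\varphi\cdot(X-\ka v^4\xi)\le0$. So the increase of $\varphi$ along a path is at most the $\xi$-part of its action. In particular, paths of bounded action starting in a bounded set stay in a bounded set. Together with \eqref{reverse}, this gives the first of the bounds
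\begin{equation}\label{Vbounds}
V(\xi,v)\ge U(v)+\varphi(\xi),\qquad V(\xi,0)\le\frac\ga4+\VV_X(0,\xi).
\end{equation}
For the second, move $v$ from $1$ to $0$ with $\xi=0$, and then travel inside $\{v=0\}$.

\subsection{The quasi-potential on the separatrix}

\begin{lem}\label{lem-sep}
The following hold.
\begin{itemize}
\item[(1)] $V(\xi,0)\ge\frac\ga4$, with equality if and only if $\VV_X(0,\xi)=0$.
\item[(2)] If $a$ is a recurrent point of $X$ and $R>0$, there is $C>0$ such that
$$
\VV_b((\xi,v),(a,0))\le\VV_X(\xi,a)+\frac\ga2v^2+Cv^4,\quad\forall|\xi|\le R,\ |v|\le\tfrac12.
$$
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{Vbounds}, only the ``only if'' part needs proof. Take a path from $x_+$ to $(\xi,0)$ of action at most $\frac\ga4+\eta$; paths from $x_-$ are symmetric. By \eqref{reverse}, both $\frac14\int|\dot v-U'(v)|^2$ and the $\xi$-part of the action are at most $\eta$.

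Let $t_1$ be the first time at which $v=\frac12$. Before $t_1$ the $\xi$-equation contracts, so $|\xi(t_1)|^2\le C\eta$. The equation $\dot v=U'(v)$ contracts $[-\frac34,\frac34]$ exponentially to $0$. Hence, for small $\eta$, we have $|v|\le\frac34$ after $t_1$ and
$$
\int_{t\ge t_1+T}v^2\le C(e^{-cT}+\eta),\quad\forall T>0.
$$
On $[t_1,t_1+T]$, Gr\"onwall's inequality gives $|\xi(t)|^2\le C_T\eta$. Letting $\eta\to0$ and then $T\to\infty$, we find
$$
\VV_X(\xi(t_1),\xi)\le2\eta+\frac{\ka^2}2\int_{t\ge t_1}v^8|\xi(t)|^2\to0.
$$
Thus $\VV_X(0,\xi)=0$.

(2) Take a nearly optimal path for $X$ from $\xi$ to $a$, and continue it along the orbit of $a$ until a late return close to $a$. At the same time let $v$ solve $\dot v=U'(v)$. The $v$-part of the action is at most $U(0)-U(v)\le\frac\ga2v^2$. The term $\ka v(t)^4\xi(t)$ has $L^2$-norm at most $Cv^4$, so it changes the $\xi$-part by at most $Cv^4$. The endpoint is arbitrarily close to $(a,0)$.
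\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

The function $V_\ep$ satisfies
\begin{equation}\label{Veps}
H(x,\nabla V_\ep)=\frac{\ep^2}2\left(\Delta V_\ep+\nabla\cdot b\right).
\end{equation}
The proof is broken into three steps.

\medskip
\paragraph{\bf Step 1} We collect standard facts about subsequential limits.

The family $\{\nabla V_\ep\}_\ep$ is locally uniformly bounded by \cite[Lemma 2.1]{MQSY}, whose proof uses only local bounds on the coefficients. The Lyapunov function $e^{|x|^2/(2\ep^2)}$ gives $\int e^{|x|^2/(2\ep^2)}d\mu_\ep\le e^{C/\ep^2}$. The $v$-marginal of $\mu_\ep$ is proportional to $e^{-2U/\ep^2}$, and weak limits of $\mu_\ep$ are invariant measures of the flow. Hence $\mu_\ep\to\frac12(\de_{x_+}+\de_{x_-})$, and the gradient bound yields $V_\ep(x_\pm)\to0$.

Therefore every sequence $\ep\to0$ has a subsequence along which $V_\ep\to W$ in $C^\al_{loc}$, where $W$ is a viscosity solution of $H(x,\nabla W)=0$ with
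$$
W(x_\pm)=0,\qquad W\ge0,\qquad W\ge\tfrac14|x|^2-C.
$$
By the control representation of viscosity solutions (see \cite[Section 2.2]{MQSY}), $W(y)-W(x)\le\VV_b(x,y)$, so $W\le V$. Moreover, every point is the endpoint of a bounded path on $(-\infty,0]$ along which the increase of $W$ equals the action.

Fix $\theta\in(0,1)$ and set $f:=(1-\theta)V-W$. It remains to prove $f\le0$. Along a path as above, $f$ does not decrease as time goes backward. The path has finite action, so its $\al$-limit set is compact and invariant, and contains a recurrent point. Thus every value of $f$ is at most its value at some recurrent point. Recurrent points form a bounded set, so $m:=\sup f$ is attained, and it is attained at a recurrent point.

Suppose that $m>0$. Then this point is not $x_\pm$, so it is $(a,0)$ with $a$ recurrent for $X$ and $|a|^2\le C_0$.

\medskip
\paragraph{\bf Step 2} We construct a test function.

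By \eqref{Vbounds}, there is $R>\sqrt{C_0}$, independent of $\ga$, such that $V(\xi,v)>V(a,0)$ whenever $|\xi|=R$ and $U(v)\ge\frac\ga4-1$. Set $h:=\VV_X(\cdot,a)$. By the triangle inequality, $-h$ is a subsolution of $|p|^2+X\cdot p=0$.

The function $h$ is semiconcave on $\{|\xi|\le R\}$, with a constant depending only on $X$ and $R$. Indeed, since $a$ is recurrent, nearly optimal paths may be taken of duration at least $1$. Adding $\pm(1-t)\xi'$ to such a path for $t\in[0,1]$ shows that $h(\xi+\xi')+h(\xi-\xi')-2h(\xi)\le C|\xi'|^2$.

Let $\de>0$ be small. Choose a smooth even function $\ell$ with values in $[\frac14,1-\frac\theta2]$, equal to $\frac14$ near $0$, such that $g(v):=\int_0^v\ga s\,\ell(s)ds$ satisfies $g(\de)\ge(1-\frac34\theta)\frac\ga2\de^2$. On $D:=\{|\xi|\le R,\ |v|\le\de\}$ define
$$
\psi(\xi,v):=(1-\theta)\big(V(a,0)-h(\xi)\big)-g(v).
$$
Then $\psi-W=m$ at $(a,0)$. On $\partial D$ we have $\psi<(1-\theta)V$, and hence $\psi-W<m$. For $|\xi|=R$ this follows from the choice of $R$. For $|v|=\de$ it follows, if $\de$ is small, from
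$$
V(a,0)-h(\xi)\le V(\xi,v)+\frac\ga2\de^2+C\de^4,
$$
which is a consequence of Lemma \ref{lem-sep} (2).

\medskip
\paragraph{\bf Step 3} We derive a contradiction.

For small $\ep$ in the subsequence, $\psi-V_\ep$ attains its maximum over $D$ at an interior point $(\xi_\ep,v_\ep)$. Since $\psi$ is semiconvex, it is differentiable there, $\nabla V_\ep=\nabla\psi$, and $\Delta V_\ep\ge-C_1-g''(v_\ep)$ with $C_1$ independent of $\ga$.

The vector $p=-\nabla h(\xi_\ep)$ satisfies $|p|^2+X\cdot p\le0$. So it is bounded, and $(1-\theta)p$ satisfies the same inequality. For small $\de$ it follows that, at $(\xi_\ep,v_\ep)$,
$$
H(\cdot,\nabla V_\ep)\le Cv_\ep^4-\ga^2v_\ep^2\,\ell(v_\ep)\big(1-v_\ep^2-\ell(v_\ep)\big)\le-cv_\ep^2,
$$
with $c>0$ independent of $\ep$. By \eqref{Veps},
$$
-cv_\ep^2\ge\frac{\ep^2}2\left(\ga(1-3v_\ep^2)-g''(v_\ep)-C_2\right),
$$
where $C_2$ depends only on $X$ and $\ka$. This forces $v_\ep\to0$, so $g''(v_\ep)=\ga/4$ for small $\ep$. If $\ga\ge2C_2$, the right-hand side is then positive, which is a contradiction. Hence $W=V$. \qed

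\section{\bf A machine that resists noise}\label{sec-machine}

In this section we define a finite set of affine maps whose pseudo-orbits have the dichotomy stated in Proposition \ref{prop-machine}. Set $B:=1000$ and $\la:=e^{-\pi/2}\in(\frac15,\frac14)$.

\subsection{Certificates}

Take a nondeterministic Turing machine that starts on the empty tape, guesses $k$, and runs a program that halts exactly when $k\in\KK$. If the program halts, the machine enters a state {\sf go}. It then passes through \emph{counting} states, and reaches the counting state {\sf done} exactly $k-1$ steps after {\sf go}. It stays in {\sf done} forever. None of these states is used earlier.

Write configurations as words $\vdash_q\mathsf w\dashv$, where $q$ is the state and $\mathsf w$ is the tape with the head position marked. The initial configuration is $\vdash_{q_0}\dashv$. One step of the machine is carried out by a nondeterministic finite transducer that reads from left to right and outputs one or two letters for each letter read. We normalize it to have a state $s_0$ such that the transitions starting at $s_0$ are exactly those that read a letter $\vdash_q$, and the transitions ending at $s_0$ are exactly those that read $\dashv$.

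A \emph{tile} is a quadruple (left state, input, output, right state) of one of three kinds:
\begin{itemize}
\item a transition of the transducer;
\item an idle tile $(s,\emptyset,\emptyset,s)$, written $\square$ when $s=s_0$;
\item the origin $\star:=(s_0,\emptyset,\vdash_{q_0}\dashv,s_0)$.
\end{itemize}
Two consecutive tiles \emph{match} if the right state of the first is the left state of the second. Two tiles are \emph{children} of a third if their inputs concatenate to its output.

A tile will be used together with a flag $f\in\{0,1\}$, either as a leaf or not. A tile that reads $\vdash_q$ is \emph{admissible} if $f=1$ when $q={\sf go}$, $f=0$ when $q$ is a counting state, and it is a leaf exactly when $q={\sf done}$. The origin is admissible if it is not a leaf. All other tiles are always admissible.

A \emph{certificate} for flags $f_1,\dots,f_n$ is an array with rows $n,\dots,1$, where row $j$ has $2^{n-j}$ tiles and row $n$ is $\star$. We require that consecutive tiles match, that the two tiles below a tile are children of it, and that the tiles of row $j$ are admissible for $f_j$, the leaves being those of row $1$.

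\begin{lem}\label{lem-cert}
The following hold.
\begin{itemize}
\item[(1)] If a certificate exists, then there is $k\in\KK$, $k<n$, with $f_k=1$ and $f_j=0$ for $j<k$.
\item[(2)] If $k\in\KK$, then for some $n>k$ the flags $f_j=1_{j=k}$ have a certificate all of whose rows begin and end in the state $s_0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The inputs of row $n-1$ spell the initial configuration. Suppose a segment of row $j$ runs from a tile reading $\vdash_q$ to a tile reading $\dashv$, and its inputs spell a configuration. The state $s_0$ does not occur inside the segment, so its tiles are idle tiles and the transitions of a complete run of the transducer. Thus the inputs of their children spell a successor configuration. By induction, the rows $n-1,\dots,1$ contain a computation. It first reaches {\sf done} in row $1$. So it is in state {\sf go} in row $k$ for some $k\in\KK$, and in counting states below. Admissibility gives the claim.

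(2) Write a computation with guess $k$ in successive rows, ending with its first configuration in state {\sf done}. Fill the unused places with idle tiles.
\end{proof}

\subsection{Instructions and runs}

Three pegs, indexed by $\Z/3$, each carry an infinite pile of discs. A \emph{record} is a tuple $(\mathsf m,\mathsf p,a,f,\mathsf t)$ consisting of a mode $\mathsf m\in\{0,1\}$, a pointer $\mathsf p=\pm1$, a digit $a\in\{0,\dots,B\}$, a flag $f$ and a tile $\mathsf t$.

An \emph{instruction} has a phase $\tau\in\Z/6$, a sign $c=\pm1$, and a level $\ell\in\{0,\dots,B\}$. The pegs $\tau+c$, $\tau-c$ and $\tau$ are its \emph{source}, \emph{target} and \emph{idle peg}. It moves the top disc of the source onto the target. It specifies a record $\al=(\mathsf m,\mathsf p,a,f,\mathsf t)$ that it \emph{reads} on this disc, and a record
$$
\al^+=(1-\mathsf m,\ \mathsf p^+,\ a+\de+\de',\ f,\ \mathsf t^+),\qquad\de,\de'\in\{0,1\},
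$$
that it \emph{writes} on it. The following rules are imposed.
\begin{itemize}
\item If $\mathsf m=1$, the move is called \emph{leaving}. Then $\mathsf p^+=-c$ and $\de=0$.
\item If $\mathsf m=0$, the move is called \emph{joining}. The instruction then also reads a record $\be=(\mathsf m',\mathsf p',a',f',\mathsf t')$ on the top disc of the target, and writes $\be^+=(\mathsf m',\mathsf p',a'-\de B,f',\mathsf t')$ on that disc. We require that $\mathsf p^+=\mathsf p'$ and that $\mathsf t,\mathsf t^+$ are children of $\mathsf t'$. We call $\de=1$ a \emph{carry}.
\item The tiles $\mathsf t,\mathsf t^+$ match, and $\mathsf t^+$ is admissible for $f$, being a leaf exactly when $\tau$ is odd.
\item The value $\de'=1$, called a \emph{gain}, is allowed only if $\mathsf t^+=\star$.
\item If $\tau$ is odd, then $c=-1$ and $\ell$ is the digit of $\al^+$.
\end{itemize}
Let $\mathcal I$ be the finite set of instructions. An instruction with data $(\tau',c',\ell')$ \emph{may follow} the one above if $\tau'=\tau+1$, $|\ell'-\ell|\le1$, and, when $\tau'$ is even, $c'=\mathsf p^+$ and $\ell'=\ell$.

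A \emph{run} is a sequence $(\iota_t)$ of instructions, indexed by an interval of integers, in which $\iota_t$ has phase $t$ and $\iota_{t+1}$ may follow $\iota_t$. Nothing so far forces a read to agree with what was written. A read is \emph{correct} if it gives the record last written on that disc.

We now store the piles in a register. Choose distinct codes $e_\al\in\{-1,1\}^{m_0}$ for all records and all instructions $\al$. On $\C^{m_0}$, with the maximum norm, set
$$
P_\al(y):=e_\al+\la y,\qquad Q:=\{|y|<2\}.
$$
The sets $P_\al Q$ lie in $Q$ and are at mutual distance greater than $1$. The \emph{register} is $y\in(\C^{m_0})^4=\C^m$. It has one component for each peg and one for the program. An instruction $\iota$ acts by a product map $\Phi_\iota$ with a product domain $Q_\iota$:
$$
\begin{array}{l|l|l}
\text{component}&\text{map}&\text{domain}\\\hline
\text{source}&P_\al^{-1}&P_\al Q\\
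\text{target, leaving move}&P_{\al^+}&Q\\
\text{target, joining move}&P_{\al^+}P_{\be^+}P_\be^{-1}&P_\be Q\\
\text{idle peg}&\text{identity}&Q\\
\text{program}&P_\iota^{-1}&\bigcup\{P_\iota P_{\iota'}Q:\iota'\text{ may follow }\iota\}
\end{array}
$$
The open sets $Q_\iota$ have disjoint closures. Replacing $Q$ by $\{|y|\le\frac32\}$ defines compact sets $Q'_\iota\subset Q_\iota$.

A \emph{noisy run} is a run together with points $y_t\in Q_{\iota_t}$. Its errors are $\eta_t:=y_t-\Phi_{\iota_{t-1}}y_{t-1}$. Its \emph{energy} on an interval $J$ is $E(J):=\sum|\eta_t|^2$, summed over $t$ with $t-1,t\in J$. It is \emph{exact} if all errors vanish.

\begin{defn}
A run is \emph{$n$-faithful} on $J$ if a read at a time $t\in J$ is correct whenever the disc was last written at a time $s\in J$ with $t-s\le2^n$, and has been covered by at most $n$ discs at any moment since.
\end{defn}

\begin{lem}\label{lem-faithful}
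If $E(J)<50^{-n}$, then the run is $n$-faithful on $J$.
\end{lem}

\begin{proof}
Consider the earliest incorrect read of this kind. Say that $\al$ was written on a disc $D$ at time $s$, and $\al'\ne\al$ is read at time $t$. For $s<r\le t$, let $\ga_1,\dots,\ga_{h_r}$, from the top down, be the records last written on the discs above $D$ just before time $r$. Set
$$
z_r:=P_{\ga_{h_r}}^{-1}\cdots P_{\ga_1}^{-1}(y_r),
$$
where $y_r$ and $\eta_r$ now denote the components belonging to the peg of $D$.

The discs above $D$ were written at times $\ge s$, so their reads before time $t$ are correct, by minimality of $t$. The table then gives $z_{r+1}=z_r+\la^{-h_{r+1}}\eta_{r+1}$. It also gives $z_{s+1}\in P_\al Q+\la^{-h_{s+1}}\eta_{s+1}$ and $z_t=y_t\in P_{\al'}Q$. Hence
$$
1\le5^n\sum_{r=s+1}^t|\eta_r|\le5^n2^{n/2}E(J)^{1/2},
$$
a contradiction.
\end{proof}

\subsection{Self-organization}

For any run, let $T_1$ be the set of its odd times, and define
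$$
T_{j+1}:=\{t+2^{j-1}:\ t\in T_j\text{ and }\iota_t\text{ is leaving}\}.
$$
The next lemma shows that a faithful run follows the schedule of the Tower of Hanoi, whatever its initial state. We write $c_t$ for the sign of $\iota_t$.

\begin{lem}\label{lem-structure}
Let a run be $n$-faithful on $[t_0,t_1]$, where $t_0+2^{n+3}\le t_1\le\infty$. Put $J_j:=[t_0+2^{j+2}-4,t_1]$. There are residue classes $\Z=S_0\supset S_1\supset\dots\supset S_n$, with $S_j$ a class modulo $2^j$, and distinct discs $D_1,\dots,D_n$, such that the following hold for $1\le j\le n$ and $t\in J_j$.
\begin{itemize}
\item[(1)] The conditions $t\in T_j$, $t\in S_{j-1}\setminus S_j$, and ``$D_j$ is moved at time $t$'' are equivalent. They imply $c_t=(-1)^j$.
\item[(2)] If $t\in S_j$, the top $j$ discs of the idle peg are $D_1,\dots,D_j$, from the top down, and $c_t$ is the pointer written on $D_j$ at time $t-2^{j-1}$.
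\item[(3)] Any read of $D_j$ at time $t$ is correct. The moves of $D_j$ in $J_j$ are alternately leaving and joining.
\item[(4)] If $j\ge2$ and $D_{j-1}$ makes a joining move at time $t$, then it lands on $D_j$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose the claims hold up to $j$, where $0\le j<n$. If $j=0$, let $S$ be the odd integers and $s_*$ the first of them in $J_0$. If $j\ge1$, the leaving moves of $D_j$ in $J_j$ form a progression of difference $2^{j+1}$. Translating it by $2^{j-1}$ determines a class $S\subset S_j$ modulo $2^{j+1}$. Let $s_*$ be the first $s\in S$ with $s-2^{j-1}\in J_j$. In both cases,
$$
s_*<\min J_j+3\cdot2^j<\min J_{j+1},
$$
and $T_{j+1}$ agrees with $S$ on $J_{j+1}$. Set $S_{j+1}:=S_j\setminus S$.

Let $s\in S$, $s\ge s_*$. By (2) and the rule for leaving moves, $c_s=(-1)^{j+1}$; for $j=0$ this is the rule for odd times. Since $2^j\equiv(-1)^j$ modulo $3$, the disc $D$ moved at time $s$ lands on the peg $s+2^j$. It is none of $D_1,\dots,D_j$, which are on the idle peg.

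Between consecutive times of $S_j$, only $D_1,\dots,D_j$ are moved. At time $s+2^j$ the peg of $D$ is idle, so by (2) these discs lie directly on $D$. At time $s+2^{j+1}$ they are on a different peg, so $D$ is uncovered. The source at that time is
$$
s+2^{j+1}+(-1)^{j+1}\equiv s+2^j\pmod3.
$$
Thus $D$ is moved again at time $s+2^{j+1}$, and not before. So it is the same disc $D_{j+1}$ for all these $s$. This proves (1) and the first part of (2).

After $s_*$, the disc $D_{j+1}$ is written at least every $2^{j+1}$ steps and is covered by at most $j$ discs. Its reads are therefore correct. Being read as a target does not alter its mode or pointer, so its moves alternate. This proves (3).

For $j\ge1$, the joining moves of $D_j$ occur at the times $s+2^{j-1}$. At such a time $D_1,\dots,D_{j-1}$ are on the idle peg, and the target is $s+2^{j-1}-(-1)^j\equiv s+2^j$. So $D_j$ lands on $D_{j+1}$, which proves (4). It copies the pointer written on $D_{j+1}$ at time $s$, and by (2) this pointer is $c_{s+2^j}$. This proves the second part of (2). For $j=0$, that part is the rule for even times.
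\end{proof}

\subsection{Standard runs and the dichotomy}

Define the \emph{rank} of $t\in\Z$ to be $1$ plus the exponent of $2$ in $3t-2$. Odd times have rank $1$, and the times of rank greater than $j$ form a class modulo $2^j$.

Take discs $D_1,D_2,\dots$ with prescribed digits and flags, all carrying the tile $\square$. Move $D_j$ at the times $s$ of rank $j$, with sign $(-1)^j$, from peg $s+(-1)^j$ to peg $s-(-1)^j$. The latter is the source of its next move. On each peg, order the discs by index, with the smallest on top. Let $j'>j$ be the rank of $s+2^{j-1}$. The move at time $s$ is declared leaving if $j'=j+1$ and joining otherwise, and it writes the pointer $(-1)^{j'}$. There are no carries or gains.

These moves form a run with correct reads. Indeed, at a time $t$ of rank greater than $i$, the disc $D_i$ lies on the peg $t+2^{i-1}+(-1)^i\equiv t$. So all discs smaller than the one being moved are on the idle peg. Leaving and joining moves alternate. A leaving move writes the pointer $(-1)^{j+1}$, as required. Before a joining move of $D_j$ at time $s$, the disc $D_{j+1}$ was put on the same target at time $s-2^{j-1}$, with the same pointer. The rule for signs at even times is the case $j=1$ of the definition of the pointers.

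Each peg carries infinitely many discs. For odd $j$, the first move of $D_j$ at a time $\ge0$ is at $(2^{j-1}+2)/3$, and these times run cyclically through the residues modulo $3$.

Give each peg the component $\sum_{h\ge0}\la^he_{\ga_h}$, where $\ga_0,\ga_1,\dots$ are its records from the top down. Give the program the component $\sum_{h\ge0}\la^he_{\iota_{t+h}}$. We obtain an exact run with $y_t\in Q'_{\iota_t}$, called \emph{standard}.

Let $\sigma_k$ be the standard run with digits $(B,0,0,\dots)$ in which only $D_k$ has flag $1$. Let $y^{(k)}$ be its register at time $0$. The sequence $(y^{(k)})_k$ is computable.

\begin{prop}\label{prop-machine}
Let $k\ge2$.
\begin{itemize}
\item[(1)] If $k\in\KK$, then for every $N_0$ there is an exact run on a half-line $[t_0,\infty)$, $t_0<0$, with $y_t\in Q'_{\iota_t}$, that has level $0$ for its first $N_0$ steps and coincides with $\sigma_k$ for $t\ge0$.
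\item[(2)] If $k\notin\KK$, then every noisy run on a half-line $[t_0,\infty)$ that starts at level $0$ and eventually coincides with a translate of $\sigma_k$ has energy at least $50^{-k}$.
\end{itemize}
\end{prop}

\begin{proof}
Call the moves of $D_j$ at times $s\pm2^{j-1}$ the children of the move of $D_{j+1}$ at time $s$. The descendants of a move of $D_n$ form a binary tree. Its $j$-th row consists of consecutive moves of $D_j$, all within time $2^{n-1}$ of the root. When reads are correct, the rules on the tiles written in these moves are exactly the rules of a certificate.

(1) Start from the standard run with zero digits in which only $D_k$ is flagged. Write the certificate of Lemma \ref{lem-cert} (2) on the tree of a move of $D_n$, leaving all other tiles equal to $\square$. This is allowed, because its rows begin and end in $s_0$ and $\star$ has empty input. Make a gain at the root. Afterwards make a carry whenever one of $D_2,\dots,D_n$ has digit $B$.

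After $B^n$ repetitions, placed far apart and well before time $0$, the digits are $(B,0,0,\dots)$. Define the registers by the same series as above, and start the run early enough.

(2) Suppose that the total energy $E$ is less than $50^{-k}$. We argue in three steps.

\medskip
\paragraph{\bf Step 1} We show that gains cannot occur at reliable depths.

For $t\ge t_0+16$, let $n(t)\ge1$ be the largest $n$ such that
$$
t-2^{n+3}\ge t_0\quad\text{and}\quad E([t-2^{n+3},t+2^n])<50^{-n}.
$$
Lemmas \ref{lem-faithful} and \ref{lem-structure} give discs $D_1,\dots,D_{n(t)}$ on this window. The same lemmas give discs $D_1,\dots,D_k$ on the whole half-line. The two lists agree on their common indices, since $D_j$ is the disc moved at the times of $T_j$.

Instructions do not change flags, and for large times $T_j$ consists of the times of rank $j$ in the translate of $\sigma_k$. So $D_1,\dots,D_{k-1}$ have flag $0$ and $D_k$ has flag $1$. A gain by $D_j$ at time $t$, with $j\le n(t)$, would be the root of a certificate for the flags of $D_1,\dots,D_j$. By Lemma \ref{lem-cert} (1), this would imply $k\in\KK$. Hence there is no such gain.

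\medskip
\paragraph{\bf Step 2} We define an approximately conserved quantity.

Consider the disc moved at the last time of $T_j$ before $t$, and let $a_j(t)$ be the digit last written on it before $t$. Set
$$
A_n(t):=\sum_{j\le n}a_j(t)B^{-j},\qquad A(t):=A_{n(t)}(t).
$$
Let $n\le n(t)$. By Lemma \ref{lem-structure} and Step 1, the move at time $t$ does one of three things.
\begin{itemize}
\item It moves $D_j$ with $j<n$. A carry then comes from $D_{j+1}$, so $A_n$ is unchanged.
\item It moves $D_n$. The discs $D_1,\dots,D_{n-1}$ are on the idle peg, so $A_n$ changes by at most $B^{-n}$.
\item It leaves $D_1,\dots,D_n$ untouched on the idle peg.
\end{itemize}
The digits beyond the $n$-th contribute between $0$ and $2B^{-n}$. Taking $n=\min\{n(t),n(t+1)\}$, we obtain
\begin{equation}\label{increment}
|A(t+1)-A(t)|\le3B^{-n(t)}+3B^{-n(t+1)}.
\end{equation}

\medskip
\paragraph{\bf Step 3} We sum the increments.

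If $n(t)=n$, then either $t<t_0+2^{n+4}$, or $E([t-2^{n+4},t+2^{n+1}])\ge50^{-n-1}$. Each error is counted in at most $2^{n+5}$ of these windows. So the number of such $t$ is at most $2^{n+4}+2^{n+5}50^{n+1}E$. By \eqref{increment} and $E<50^{-2}$, the total variation of $A$ is at most
$$
96\sum_{n\ge1}\Big(\frac2B\Big)^n+9600\,E\sum_{n\ge1}\Big(\frac{100}B\Big)^n<0.2+0.43.
$$
On the other hand, the level starts at $0$ and changes by at most one per step, and $D_1$ is not written at even times. Hence $a_1(t_0+16)\le15$ and $A(t_0+16)\le17/B$. For large $t$ we have $a_1(t)=B$, so $A(t)\ge1$. This is a contradiction.
\end{proof}

\section{\bf Polynomial realization}\label{sec-poly}

A sequence of nonempty compact sets is \emph{computable} if an algorithm, given $k$ and $j$, returns a finite set of rational points within Hausdorff distance $2^{-j}$ of the $k$-th set. This section proves the following result.

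\begin{prop}\label{prop-X}
There exist a vector field $X$ satisfying {\bf(H1)} with $X(0)=0$, and a bounded computable sequence of compact sets $\hat C_k$, such that
$$
\min_{\hat C_k}\VV_X(0,\cdot)=0\quad\Longleftrightarrow\quad k\in\KK.
$$
\end{prop}

We repeatedly use two elementary facts. A path of small action stays close to a true orbit for a bounded time, by Gr\"onwall's inequality. Also, it cannot cross a fixed layer against a drift that is bounded away from zero.

\subsection{Exact operations from monodromy}

Consider the linear equation
\begin{equation}\label{fuchs}
\frac{dw}{dz}=\frac{\ii w}{4z}+\frac1{z-1},\quad z\in\C\setminus\{0,1\}.
\end{equation}
It has the solution $\chi(z)=-\sum_{l\ge1}z^l/(l-\frac\ii4)$, holomorphic in the unit disc. For $|z-\frac12|<\frac12$, the quantity
\begin{equation}\label{register}
y:=\frac{w-\chi(z)}{2\pi\ii\,z^{\ii/4}}
\end{equation}
is constant along solutions. Continuation once around $0$ replaces $y$ by $\la y$. By variation of constants, continuation once around $1$ replaces $y$ by $y+1$.

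Take $m$ copies $(z_j,w_j)$, define the register $y\in\C^m$ by \eqref{register}, and set $z^*:=(\frac12,\dots,\frac12)$. Each $\Phi_\iota$ acts on each coordinate by a word in $y\mapsto\la y$, $y\mapsto y+1$ and their inverses. So there is a smooth loop
$$
\Gamma_\iota:[0,2\pi]\to(\C\setminus\{0,1\})^m,
$$
equal to $z^*$ outside $(2,5)$, along which continuation replaces $y$ by $\Phi_\iota y$. Any homotopic loop has exactly the same effect.

\subsection{The controller}

For $\om=(\zeta,\mathbf s,z,w)\in\C\times\R^{\mathcal I}\times\C^m\times\C^m$, consider the system
\begin{equation}\label{X1}
\begin{aligned}
\dot\zeta&=\big(\ii+\tfrac1{100}(1-|\zeta|^2)\big)\zeta,&\qquad\dot{\mathbf s}&=G(\om),\\
\dot z_j&=z_j(z_j-1)F_j(\om),&\dot w_j&=\big(\tfrac\ii4(z_j-1)w_j+z_j\big)F_j(\om).
\end{aligned}
\end{equation}
Whatever the functions $F_j$ are, each pair $(z_j,w_j)$ follows \eqref{fuchs}. The variable $\zeta$ is a clock whose angle $\vartheta$ has speed $1$. We use maximum norms for $\mathbf s$, $z$ and $y$.

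Fix $\rho_0<\frac12$ so close to $\frac12$ that the clock crosses the annulus $\rho_0\le|\zeta|\le\frac12$ in time less than $\frac12$. Set
\begin{align*}
\mathcal Z&:=\{|\zeta|\le\rho_0\}\cup\{|\zeta|\le1,\ |\vartheta|\le1\},\\
\mathcal B&:=\{(\mathbf s,z):|\mathbf s|\le\tfrac32,\ |z-z^*|\le\tfrac18\},\\
\mathcal S_\iota&:=\{\om:\zeta\in[\tfrac12,2],\ |\mathbf s|\le2,\ |z-z^*|\le\tfrac14,\ y\in\overline{Q_\iota}\},
\end{align*}
and $\om_*:=(0,0,z^*,0)$. At $\om_*$, every coordinate of $y$ has modulus less than $\frac18$.

\begin{lem}\label{lem-controller}
There are polynomials $G,F_j$ in the real coordinates of $\om$, with rational real and imaginary coefficients and vanishing at $\om_*$, such that the following hold.
\begin{itemize}
\item[(1)] The time-$2\pi$ map $\Psi$ of \eqref{X1} sends each point of $\mathcal S_\iota$ to a point with $(\mathbf s,z)\in\mathcal B$ and register $\Phi_\iota y$.
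\item[(2)] If $\zeta\in\mathcal Z$, $|y|\le2$ and $(\mathbf s,z)\in\partial\mathcal B$, then $(\dot{\mathbf s},\dot z)$ points strictly into $\mathcal B$.
\end{itemize}
\end{lem}

\begin{proof}
We first give a smooth model. Let $\mathbf e(z,w)\in[0,1]^{\mathcal I}$ be smooth, zero at $(z^*,0)$, and equal to the $\iota$-th basis vector when $|z-z^*|\le\frac14$ and $y\in\overline{Q_\iota}$. This is possible because these compact sets are disjoint and miss $(z^*,0)$.

Choose smooth functions $\be_0,\be_1$ of $\zeta$ with values in $[0,1]$. Let $\be_0=1$ if $|\zeta|\le\rho_0$ or $|\vartheta|\le1$, and $\be_0=0$ if $|\zeta|\ge\frac12$ and $\vartheta\in[2,5]$. Let $\be_1=0$ for $|\zeta|\le\rho_0$ and $\be_1=1$ for $|\zeta|\ge\frac12$. For large $\Lambda$, define $G$ and, away from $z_j\in\{0,1\}$, the $F_j$ by
$$
\dot{\mathbf s}=\Lambda\be_0(\mathbf e-\mathbf s),\qquad
\dot z=\Lambda\be_0(z^*-z)+\be_1\sum_\iota\mathbf s_\iota\Gamma_\iota'(\vartheta).
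$$
They vanish at $\om_*$, and (2) holds.

Start in $\mathcal S_\iota$. For $\vartheta\in[0,2]$, the variable $z$ moves toward $z^*$ and $y$ is constant. At $\vartheta=2$, both $z-z^*$ and the difference between $\mathbf s$ and the $\iota$-th basis vector are $O(e^{-\Lambda})$. For $\vartheta\in[2,5]$, the variable $z$ follows $\Gamma_\iota$ up to $O(e^{-\Lambda})$. After that it stays near $z^*$, and $|\mathbf s|\le1+O(e^{-\Lambda})$. So at time $2\pi$, the pair $(\mathbf s,z)$ is in the interior of $\mathcal B$, and $z$ has described a path in the homotopy class of $\Gamma_\iota$.

These two facts concern a compact family of orbit segments. Like (2), they persist when $G$ and $F_j$ are approximated uniformly on a suitable compact set. Take rational polynomial approximations and subtract their values at $\om_*$. The register is still mapped exactly to $\Phi_\iota y$, since only the homotopy class matters.
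\end{proof}

Let $X_1$ be the resulting polynomial field \eqref{X1}. Define
$$
C_k:=\{\om:\zeta\in[\tfrac78,1],\ (\mathbf s,z)\in\mathcal B,\ y=y^{(k)}\}.
$$
Solving \eqref{register} for $w$ shows that this is a bounded computable sequence.

\begin{lem}\label{lem-X1}
There are a compact set $\CC\ni\om_*$ and a bounded open set $\UU\supset\CC$ with the following properties.
\begin{itemize}
\item[(1)] If $k\in\KK$, there are paths in $\CC$ from $\om_*$ to $C_k$ of arbitrarily small $X_1$-action.
\item[(2)] If $k\notin\KK$, the $X_1$-action of paths in $\UU$ from $\om_*$ to $C_k$ has a positive lower bound.
\end{itemize}
\end{lem}

\begin{proof}
Call $\{\zeta\in[\frac12,2]\}$ the \emph{section}. A point of it is \emph{good} if $|\mathbf s|<2$, $|z-z^*|<\frac14$, and $y\in Q_\iota$ for some $\iota$, where $\iota$ has level $0$ if $\zeta\le\frac34$. The points of the section that are not good form a closed set $\mathcal D$.

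(1) Fix a clock orbit that crosses $\rho_0\le|\zeta|\le\frac12$ while $\vartheta\in(-1,0)$. It stays in $\mathcal Z$ until it first meets the section. Let $N_0$ exceed the number of turns it then needs to reach $|\zeta|>\frac78$. Take the run given by Proposition \ref{prop-machine} (1).

Starting from $\om_*$, keep $\zeta=0$ and move $y$ slowly along a segment to the initial register of the run, by a control acting on $w$. Let $(\mathbf s,z)$ follow their own equations. They stay in $\mathcal B$ by Lemma \ref{lem-controller} (2), so the drift does not change $y$. Over a time $T$ this costs $O(1/T)$.

Next, move $\zeta$ to a point of the chosen clock orbit very close to $0$, at arbitrarily small cost. From then on follow the flow. By Lemma \ref{lem-controller}, the successive points on the section carry the registers of the run. The point corresponding to time $0$ lies in $C_k$.

Let $\CC$ be the closure of the union of these paths over all $k\in\KK$. They are uniformly bounded and cross the section transversally. At each crossing $(\mathbf s,z)\in\mathcal B$ and $y\in Q'_\iota$, with $\iota$ of level $0$ if $\zeta\le\frac78$. Hence $\CC$ is compact and disjoint from $\mathcal D$. Let $\UU$ be a large open ball with $\mathcal D$ removed.

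(2) Let $\phi$ be a path in $\UU$ from $\om_*$ to $C_k$ of small action. Then $|\zeta|<2$ along $\phi$. Continue $\phi$ by the orbit of its endpoint, which performs $\sigma_k$ and meets the section only at good points.

After the last time at which $|\zeta|=\frac12$, the path meets the section within time $2\pi+1$, at a point with $\zeta\le\frac34$. Starting there, let $\om_t$ be the points at which the lifted angle first reaches the successive multiples of $2\pi$. Each $\om_t$ is good, and so determines an instruction $\iota_t$ and a register $y_t\in Q_{\iota_t}$. The first instruction has level $0$.

By Gr\"onwall's inequality and transversality, $|\om_{t+1}-\Psi(\om_t)|^2$ is at most a constant times the action between these two points. By Lemma \ref{lem-controller} (1),
$$
\sum_t|y_{t+1}-\Phi_{\iota_t}y_t|^2\le CI_{X_1}(\phi).
$$
If the action is small, every error is less than $1$. The program component then shows that $\iota_{t+1}$ may follow $\iota_t$. Indexing time according to the phases, we have a noisy run as in Proposition \ref{prop-machine} (2). Hence $CI_{X_1}(\phi)\ge50^{-k}$.
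\end{proof}

\subsection{Proof of Proposition \ref{prop-X}}

It remains to make the field dissipative without disturbing its orbits, and to penalize paths that leave $\UU$. Translate $\om_*$ to the origin, and let $D\ge1$ be the degree of $X_1$.

\medskip
\paragraph{\bf Step 1} We pass to homogeneous coordinates $Y=(Y_0,Y')$, with $\om=Y'/Y_0$.

For integers $\Lambda$ and $N$, consider the polynomial system
\begin{equation}\label{Yeq}
\dot Y=\big(0,\ Y_0^DX_1(Y'/Y_0)\big)+\Lambda(1-|Y|^2)\big(1+(|Y|^2/9)^N\big)Y.
\end{equation}
Where $Y_0>0$, it gives $\dot\om=Y_0^{D-1}X_1(\om)$, which is a time change of $X_1$. The point $Y_*=(1,0)$ is an equilibrium.

Fix $\Lambda$ so large that $|Y|$ increases on $\frac12\le|Y|\le\frac34$ and decreases on $\frac32\le|Y|\le2$, at a rate bounded below independently of $N$. Paths of small action from $Y_*$ then stay in the shell $\frac12\le|Y|\le2$. On this shell the field is bounded independently of $N$.

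Let $\hat\CC$ be the set of points of the shell with $Y_0>0$ and $\om\in\CC$. Let $\hat\UU:=\{Y_0>0,\ \om\in\UU\}$. Choose $\rho>0$ such that the $2\rho$-neighborhood of $\hat\CC$ lies in $\hat\UU$. A path of small action from $Y_*$ that leaves $\hat\UU$ must first spend a time interval of some fixed length $\tau>0$ at distance at least $\rho$ from $\hat\CC$.

\medskip
\paragraph{\bf Step 2} We add a variable that records any exit from $\hat\UU$.

Choose $L$ with $(L^2-1)\tau>4$. Choose a rational polynomial $p(Y)$ such that $p(Y_*)=0$, $|p|\le\frac1{10}$ on $\hat\CC$, and $|p|\ge L$ at points of the shell at distance at least $\rho$ from $\hat\CC$. Add the equation
\begin{equation}\label{req}
\dot r=-r(r+1)(r+2)-p(Y)^2(r+3).
\end{equation}
While $Y\in\hat\CC$, the interval $|r|\le\frac12$ is forward invariant. For every $Y$, the right-hand side is negative and bounded away from $0$ on $[\frac12,1]$ and on $[-\frac74,-\frac54]$.

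Consider a path of small action from $(Y_*,0)$. It keeps $r\le1$. If it leaves $\hat\UU$, then $r$ falls below $-2$ during the interval of length $\tau$, since $\dot r\le1-L^2$ there up to the control. After that, $r$ cannot return above $-\frac54$. Therefore a path of small action that ends with $r\ge-\frac12$ stays in $\hat\UU$.

Let $X$ be the field \eqref{Yeq}--\eqref{req}, with $(Y_*,0)$ translated to the origin. For large $N$, we have $(Y-Y_*)\cdot\dot Y\le C-c|Y|^{2N+4}$, while $r\dot r\le C-r^2+\frac94p(Y)^2$. Hence {\bf(H1)} holds if $N$ is large enough.

\medskip
\paragraph{\bf Step 3} We conclude.

Let $\hat C_k$ be the translate of
$$
\{(Y,r):\ Y_0>0,\ \tfrac12\le|Y|\le2,\ \om\in C_k,\ |r|\le\tfrac12\}.
$$
This is a bounded computable sequence. On the part of the shell in $\hat\UU$, the coordinate $Y_0$ is bounded above and below. So the time change alters actions by bounded factors.

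Let $k\in\KK$. Lift the paths of Lemma \ref{lem-X1} (1), letting $Y_0$ and $r$ follow their own equations. The lifts have arbitrarily small action. They stay in $\hat\CC\times[-\frac12,\frac12]$ and end in $\hat C_k$. So the minimum is $0$.

Let $k\notin\KK$. By Step 2, a path of small action from the origin to $\hat C_k$ projects to a path in $\UU$ from $\om_*$ to $C_k$. By Lemma \ref{lem-X1} (2), the minimum is positive. \qed

\section{\bf Computability of the quasi-potential}\label{sec-comp}

\subsection{Proof of Theorem \ref{thmA}}

Take $X$ from Proposition \ref{prop-X}, and define $b$ by {\bf(H2)} with $\ka$ large and $\ga\ge\ga_0$. Part (1) holds, and part (2) is Theorem \ref{thmC}.

Let the cube $\Pi$ contain a neighborhood of the closure of $\bigcup_k\hat C_k\times\{0\}$. Set $m_k:=\min_{\hat C_k}V(\cdot,0)$. By Lemma \ref{lem-sep} (1) and Proposition \ref{prop-X},
$$
m_k=\frac\ga4\quad\text{if }k\in\KK,\qquad m_k>\frac\ga4\quad\text{if }k\notin\KK.
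$$
Suppose that $V$ is computable on $\Pi$. Since $V$ is Lipschitz on $\Pi$, the numbers $m_k$ are then computable uniformly in $k$. So $\{k:m_k>\ga/4\}$ is recursively enumerable. Thus $\KK$ and its complement are both recursively enumerable, and $\KK$ is recursive. This contradiction proves (3). \qed

\subsection{Proof of Corollary \ref{corA}}

Let $L$ be an integer Lipschitz constant of $V$ on $\Pi$.

(1) The measure $\mu_\ep$ is computable uniformly in rational $\ep$, by the following standard argument \cite{GHR11}. The probability measures with second moment at most $C_0+d\ep^2$ form an effectively compact set. The equations $\int(\frac{\ep^2}2\Delta f+b\cdot\nabla f)\,d\mu=0$, for a computable dense family of $f\in C_c^2$, define an effectively closed subset. By uniqueness \cite{BKRS15}, this subset is $\{\mu_\ep\}$, and an effectively compact singleton is computable.

Suppose that a sequence $\ep_j$ as in the statement exists. Given a rational $x\in\Pi$, let $f_j$ be an explicit continuous probability density supported in $\Pi$ within $2^{-j}$ of $x$. Then the computable number $-\frac{\ep_j^2}2\ln\int f_j\,d\mu_{\ep_j}$ is within $(1+L)2^{-j}$ of $V(x)$. This contradicts Theorem \ref{thmA} (3).

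(2) Enumerate the piecewise linear paths $\phi_i$ with rational vertices and times that start at $x_\pm$ and end at points $y_i\in\Pi$. Their actions are rational. The computable functions
$$
V^{(j)}(x):=\min_{i\le j}\big(I_b(\phi_i)+L|x-y_i|\big)
$$
decrease uniformly to $V$ on $\Pi$. The difference $V^{(j)}-V$ is non-negative and $2L$-Lipschitz, so its maximum is at most $C(\int_\Pi(V^{(j)}-V))^{1/(d+1)}$. If $\int_\Pi V$ were computable, this would give computable error bounds tending to $0$, and $V$ would be computable. \qed

\subsection{Proof of Theorem \ref{thmB}}

We use two results of weak KAM theory for a smooth vector field $b$ on a flat torus. Let $\mathfrak A$ be the projected Aubry set, which consists of the points lying on loops of arbitrarily long duration and arbitrarily small action.
\begin{itemize}
\item Every subsolution of $H=0$ is a uniform limit of $C^{1,1}$ subsolutions, and some $C^{1,1}$ subsolution satisfies $H<0$ off $\mathfrak A$ \cite[Theorems A and B]{Ber07}.
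\item If $d\le3$, then $\mathfrak A$ has zero one-dimensional Hausdorff measure for the pseudometric $\VV_b(x,y)+\VV_b(y,x)$ \cite[Theorem 1.1]{FFR09}.
\end{itemize}

Let $x,y$ be rational points. Rational piecewise linear paths give a computable sequence of upper bounds converging to $\VV_b(x,y)$. It suffices to produce such a sequence of lower bounds.

Using $\frac14(|\cdot|^2-2C_0)_+$ as in Section \ref{sec-ldp}, compute $R$ with $R^2>2C_0$ and $|x|,|y|<R$ such that every path from $x$ that leaves the ball $B_R$ has larger action than a fixed straight path from $x$ to $y$. Consider pairs $(\psi,J)$, where $\psi$ is a rational polynomial and $J\subset[\psi(x),\psi(y)]$ is a finite union of compact rational intervals, such that
\begin{equation}\label{certificate}
H(\cdot,\nabla\psi)<0\quad\text{on}\quad\overline{B_R}\cap\psi^{-1}(J).
\end{equation}
This condition is decidable, by Tarski's theorem. Along any path,
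$$
\frac d{dt}\psi(\phi)\le H(\phi,\nabla\psi(\phi))+\frac14|\dot\phi-b(\phi)|^2.
$$
So \eqref{certificate} implies $\VV_b(x,y)\ge|J|$. We show that these bounds, together with the bound $0$, have supremum $\VV_b(x,y)$.

Extend $b|_{B_{2R}}$ to a smooth field on a large flat torus. This does not change $\VV_b(x,y)$. Let $\eta>0$. Approximate the subsolution $\VV_b(x,\cdot)$ by a $C^{1,1}$ subsolution, and take a convex combination with the strict one. We obtain a $C^1$ subsolution $u$ with $H(\cdot,\nabla u)<0$ off $\mathfrak A$ and $u(y)-u(x)>\VV_b(x,y)-\eta$.

The compact set $u(\mathfrak A\cap\overline{B_R})$ has measure zero. If $d\le3$, this holds because $u$ is $1$-Lipschitz for the pseudometric above. If $\mathcal A$ is an equivalence class, it holds because $u$ is constant on $\mathcal A$, and $\mathfrak A\cap\overline{B_R}\subset\mathcal A$ since loops of small action through $\overline{B_R}$ stay in $B_{2R}$.

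Hence we can choose $J\subset(u(x),u(y))$, disjoint from this set, with $|J|>\VV_b(x,y)-2\eta$. Every rational polynomial $\psi$ that is close enough to $u$ in $C^1(\overline{B_R})$ satisfies \eqref{certificate}. This proves that $\VV_b$ is computable.

Finally, let $\mathcal A$ be an equivalence class. Every orbit accumulates on $\mathcal A$, so
$$
\min_{y\in\mathcal A}\VV_b(y,x)=\max_{|y|\le R}\VV_b(y,x)
$$
for any integer $R\ge\sqrt{C_0}$. The right-hand side is computable. \qed

\end{document}
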